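\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A direct proof of the quasidiagonality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Tikuisis, White, and Winter, as extended by Gabe, says that faithful, amenable traces on separable, exact C$^*$-algebras in the UCT class are quasidiagonal. Schafhauser derived it from the Elliott-Kucerovsky absorption theorem and the structure of the trace-kernel ideal. We give a proof which needs neither. The UCT makes a tracial approximation multiplicative at the cost of an extra summand, a dimension count finds room for the relevant part of this summand inside the approximation, and a single rotation moves it there.
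\end{abstract}
\maketitle

\section{Introduction}

By a trace on a C$^*$-algebra we mean a tracial state. The basic examples are the normalized traces $\tr$ on the matrix algebras $\M_k$, and one may ask how well a given trace can be modelled on these. The answer depends on whether errors are measured in the operator norm or in the norm $\|x\|_2 = \tr(x^*x)^{1/2}$. The second choice goes back to Connes's work on injective factors \cite{Connes}, and both were studied systematically by N.~Brown in \cite{Brown}. We abbreviate completely positive, completely positive contractive, and unital completely positive to cp, cpc, and ucp.

\begin{definition}
A trace $\tau$ on a separable C$^*$-algebra $A$ is \emph{amenable} if there are cpc maps $\varphi_n : A \to \M_{k(n)}$ with
\[ \tr(\varphi_n(a)) \to \tau(a) \quad \text{and} \quad \|\varphi_n(ab) - \varphi_n(a)\varphi_n(b)\|_2 \to 0 \qquad (a, b \in A). \]
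It is \emph{quasidiagonal} if the maps can be chosen so that the second limit holds in the operator norm.
\end{definition}

Amenability does not imply quasidiagonality in general, as follows from Ozawa's recent theorem that the hyperfinite $\mathrm{II}_1$-factor is not quasidiagonal \cite{Ozawa}. The main positive result was proved for nuclear algebras by Tikuisis, White, and Winter and for exact algebras by Gabe.

\begin{theorem}[\cite{TWW}, \cite{Gabe}]\label{thm:main}
Let $A$ be a separable, exact C*-algebra which satisfies the Universal Coefficient Theorem (UCT). Then all faithful, amenable traces on $A$ are quasidiagonal.
\end{theorem}

The shortest proof we know of in the literature is Schafhauser's \cite{Schafhauser}, and our purpose is to give a simpler one. It shows that any given approximation of the trace can be corrected after an amplification. Throughout, $\omega$ is a free ultrafilter on $\mathbb{N}$.

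\begin{theorem}\label{thm:correction}
Let $A$ be as in Theorem \ref{thm:main}. Suppose $\varphi_n : A \to \M_{k(n)}$ are cpc maps such that $\lim_\omega \|\varphi_n(ab) - \varphi_n(a)\varphi_n(b)\|_2 = 0$ for all $a, b \in A$ and the positive functional $\lim_\omega \tr \circ \varphi_n$ is faithful. Then there are cpc maps $\psi_n : A \to \M_{k(n)} \otimes \M_{m(n)}$ such that, for all $a, b \in A$,
\[ \lim_{n \to \omega} \|\psi_n(ab) - \psi_n(a)\psi_n(b)\| = 0 \quad \text{and} \quad \lim_{n \to \omega} \|\psi_n(a) - \varphi_n(a) \otimes 1\|_2 = 0. \]
\end{theorem}

This also recovers the lifting theorem of \cite{Schafhauser}. Let $\Q$ be the universal UHF-algebra, $\R$ its weak closure in the trace representation, $\Q_\omega$ the norm ultrapower of $\Q$, and $\R^\omega$ the tracial ultrapower of $\R$.

\begin{theorem}[\cite{Schafhauser}]\label{thm:lifting}
For $A$ as in Theorem \ref{thm:main}, every faithful, nuclear *-homomorphism $\varphi : A \to \R^\omega$ lifts along the canonical map $\Q_\omega \to \R^\omega$ to a nuclear *-homomorphism $A \to \Q_\omega$. A unital $\varphi$ has a unital such lift.
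\end{theorem}

Here is an outline of the proof. Our starting point is Schafhauser's. The maps $\varphi_n$ form a map $\Phi$ which is multiplicative modulo the sequences tending to zero in the $2$-norm, so they define an extension of $A$. This extension has trivial boundary maps, and the UCT shows that it splits stably once the $K$-theory of the ideal is divisible. Thus there are *-homomorphisms $\sigma$ and $\rho$ such that $\rho$ differs from $\Phi \oplus \sigma$ by elements of the ideal. The problem is to get rid of $\sigma$.

In \cite{Schafhauser}, this is done by proving that the extension is absorbing. That requires the theorem of Elliott and Kucerovsky \cite{EK} with its non-unital correction \cite{GabeAbs}, a stability criterion \cite{HR}, and a theorem on the corona factorization property \cite{OPR}. To apply these, one determines the real rank, stable rank, and ordered $K$-theory of the trace-kernel ideal of $\Q_\omega$, passes these properties to a separable subalgebra, and works in Skandalis's nuclear $\Ext$-group \cite{Skandalis}. The unital case of Theorem \ref{thm:lifting} further uses the classification of embeddings of hyperfinite von Neumann algebras. See \cite[Section 3]{Survey} for a current account of this method.

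We use none of these results, and no other Weyl-von Neumann or stable uniqueness theorem. The point is that an approximate splitting is enough, so $\sigma$ need not be absorbed. Only the part of $\sigma$ where $\rho$ differs from $\Phi \oplus \sigma$ matters, and the rank of this part is negligible compared with $k(n)$. Exactness and faithfulness give a copy of it inside $\Phi$, located away from the perturbation. After we rotate it onto this copy, the whole perturbation lies in the corner occupied by $\Phi$, and we compress $\rho$ to that corner. Beyond elementary $K$-theory and the standard theory of cp maps, the proof of Theorem \ref{thm:main} uses only the UCT, the nuclear embeddability of exact C$^*$-algebras, and quasicentral approximate units.

The individual techniques have a long history. Proposition \ref{prop:compression} is a version of the local step in the absorption theorems of \cite{Voiculescu, Kasparov, EK, DE}, and it is close in spirit to excision in small central sequences (\cite{MS} and \cite[Section 5]{KR}). Cutting with a quasicentral approximate unit is Arveson's method \cite{Arveson}, and the rotation is a relative of Berg's technique \cite{Berg}. Rescaling corners of $\Q$ to deal with units appears in \cite{TWW, Gabe}.

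Section \ref{sec:split} applies the UCT, Section \ref{sec:compress} finds the copy of $\sigma$ inside $\Phi$, and Section \ref{sec:rotate} carries out the rotation. The three theorems are deduced in Section \ref{sec:proofs}.

\section{A Stable Splitting}\label{sec:split}

We fix the following data until the end of Section \ref{sec:rotate}. Let $A$ be as in Theorem \ref{thm:main}, and let $A^\dag$ be $A$ with a new unit adjoined, whether or not $A$ is unital. Let $k(n) \to \infty$, and put
\[ B = \prod_n \M_{k(n)}, \qquad \tr_\omega(x) = \lim_{n \to \omega} \tr(x_n), \qquad J = \{ x \in B : \tr_\omega(x^*x) = 0 \}. \]
Let $\Phi = (\varphi_n)_n : A^\dag \to B$ be a ucp map which is multiplicative modulo the ideal $J$, and assume that $\tau = \tr_\omega \circ \Phi$ is faithful on $A^\dag$. In Section \ref{sec:proofs} we reduce Theorem \ref{thm:correction} to this situation.

\begin{lemma}\label{lem:E}
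There are a separable C*-algebra $E \subseteq B$ containing $\Phi(A^\dag)$ and $\bigoplus_n \M_{k(n)}$, and a *-homomorphism $E \to A^\dag$, written $x \mapsto \bar{x}$, which is surjective on $K_0$ and $K_1$ and satisfies $x - \Phi(\bar x) \in J$ for all $x \in E$.
\end{lemma}

\begin{proof}
As $\tau$ is faithful, $\Phi$ induces an embedding $A^\dag \to B/J$. So $E' = \Phi(A^\dag) + J$ is a C$^*$-algebra, and there is a *-homomorphism $x \mapsto \bar x$ from $E'$ onto $A^\dag$ with kernel $J$ and right inverse $\Phi$.

Projections and unitaries in $\M_d(A^\dag)$ lift to projections and unitaries in $\M_d(E')$. Indeed, if $h$ is the image of a projection under $\Phi$, applied entrywise, then $|\chi_{[1/2,1]}(h) - h| \leq 2(h - h^2) \in \M_d(J)$. If $z$ is the image of a unitary, write $z = w|z|$ with $w$ a unitary in $\prod_n \M_{dk(n)}$, and note that $0 \leq 1 - |z| \leq 1 - z^*z \in \M_d(J)$.

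Choose such lifts for countably many generators of $K_0(A^\dag)$ and $K_1(A^\dag)$, and let $E \subseteq E'$ be generated by their entries, $\Phi(A^\dag)$, and $\bigoplus_n \M_{k(n)}$.
\end{proof}

We recall the UCT in the language of extensions (see \cite{RS} and \cite[Sections 15, 17.6, and 23.1]{Blackadar}). Let $I$ be a separable, stable C$^*$-algebra. A *-homomorphism $\beta : A \to M(I)/I$ with a cpc lift to $M(I)$ has a class in the group $\Ext^{-1}(A, I) \cong KK^1(A, I)$. This class is zero precisely when there are *-homomorphisms $\sigma_0 : A \to M(I)$ and $\rho : A \to \M_2(M(I))$ such that $\rho$ lifts $\diag(\beta, \sigma_0 + I)$. The UCT provides an exact sequence
\[ \Ext^1_{\mathbb{Z}}(K_*(A), K_*(I)) \longrightarrow \Ext^{-1}(A, I) \longrightarrow \Hom(K_*(A), K_{*+1}(I)), \]
where the second map sends $\beta$ to $\partial \circ K_*(\beta)$ and $\partial : K_*(M(I)/I) \to K_{*+1}(I)$ is the boundary map.

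Let $\K$ be the compact operators on $\ell^2$, with matrix units $e_{ij}$, and set
\[ \cL = \Q \otimes \K, \qquad e = 1_\Q \otimes e_{11} \in \cL, \qquad I = (E \cap J) \otimes \cL. \]
Elements of $E \otimes \cL$ act as multipliers of $I$. We also write $e$ for $1_B \otimes e$.

\begin{proposition}\label{prop:split}
There are unital *-homomorphisms $\rho : A^\dag \to M(I)$ and $\sigma : A^\dag \to (1-e)M(I)(1-e)$ such that
\begin{equation}\label{eq:split}
 \rho(\bar x) - \big( x \otimes e + \sigma(\bar x) \big) \in I \qquad (x \in E).
\end{equation}
\end{proposition}

\begin{proof}
Define a *-homomorphism $\beta : A^\dag \to M(I)/I$ by $\beta(a) = \Phi(a) \otimes e + I$. Its composition with $E \to A^\dag$ lifts to the *-homomorphism $x \mapsto x \otimes e$ into $M(I)$. Hence $\partial \circ K_*(\beta)$ vanishes on the image of $K_*(E)$, which is all of $K_*(A^\dag)$. Moreover, $K_*(I) \cong K_*(E \cap J) \otimes \mathbb{Q}$ is divisible, so the $\Ext^1_\mathbb{Z}$ term above is zero. By the UCT, $\beta|_A$ has class zero. Take $\sigma_0$ and $\rho$ as above.

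An isomorphism $\M_2(\K) \cong \K$ sending $\diag(e_{11}, 0)$ to $e_{11}$ identifies $\M_2(M(I))$ with $M(I)$. It carries $\diag(x \otimes e, 0)$ to $x \otimes e$ and $\diag(0, \sigma_0)$ to a *-homomorphism $\sigma : A \to (1-e)M(I)(1-e)$. Extend $\rho$ and $\sigma$ to $A^\dag$ by $\rho(1) = 1$ and $\sigma(1) = 1 - e$. Then \eqref{eq:split} holds on $\Phi(A)$, on the scalars, and on $E \cap J$, and these span $E$.
\end{proof}

\section{Maps of Small Rank are Compressions}\label{sec:compress}

For a bounded sequence $x = (x_n)_n$ of elements of C$^*$-algebras, we write $\|x\|_\omega = \lim_\omega \|x_n\|$. In particular this is a C$^*$-seminorm on $B$ and on $B \otimes \cL$. The goal of this section is the following result.

\begin{proposition}\label{prop:compression}
Let $\psi : A^\dag \to J \otimes \cL$ be a cp map, let $X \subseteq E$ be finite, and let $\varepsilon > 0$. There is a $v \in e(J \otimes \cL)$ such that
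\[ \| v^*(x \otimes e)v - \psi(\bar x) \|_\omega < \varepsilon \qquad (x \in X). \]
\end{proposition}

The first step is linear algebra: finitely many matrices compress to their traces, approximately, on some subspace of any prescribed negligible dimension.

\begin{lemma}\label{lem:vectors}
Let $Y \subseteq B$ be finite, let $p \in J$ be a projection, and let $t \geq 1$. There are $s_1, \ldots, s_t \in B$ such that
\[ \| s_l^* y s_{l'} - \delta_{ll'} \tr_\omega(y) p \|_\omega = 0 \qquad (y \in Y,\ 1 \leq l, l' \leq t). \]
\end{lemma}

\begin{proof}
We may assume that $Y$ consists of $N$ self-adjoint contractions, one of which is $1$. Fix $n$, and put $k = k(n)$ and $r = t \operatorname{rank}(p_n)$. Since $r/k \to 0$ along $\omega$, we may assume $Nr \leq k/2$, taking $s_{l,n} = 0$ for the other $n$. We choose unit vectors $\xi_1, \ldots, \xi_r \in \mathbb{C}^k$ inductively so that, for $y \in Y$,
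\begin{equation}\label{eq:vectors}
 \langle y_n \xi_i, \xi_j \rangle = 0 \quad (i < j), \qquad |\langle y_n \xi_j, \xi_j \rangle - \tr(y_n)| \leq \frac{2Nr}{k} + \sqrt{\frac{2N}{k}}.
\end{equation}
Given $\xi_1, \ldots, \xi_{j-1}$, let $\eta_1, \ldots, \eta_d$ be an orthonormal basis of the space orthogonal to all $y_n\xi_i$ with $y \in Y$ and $i < j$. Then $d \geq k - Nr \geq k/2$. Let $\xi = d^{-1/2} \sum_i z_i \eta_i$, where the $z_i$ are independent and uniformly distributed on the unit circle. The mean of $\langle y_n \xi, \xi \rangle$ is $d^{-1} \sum_i \langle y_n \eta_i, \eta_i \rangle$, which is within $2Nr/k$ of $\tr(y_n)$. Its variance is $d^{-2} \sum_{i \neq i'} |\langle y_n \eta_i, \eta_{i'} \rangle|^2 \leq 1/d$. Summing over $Y$ shows that for some value $\xi_j$ of $\xi$, all $N$ deviations from the mean are at most $\sqrt{N/d}$. This gives \eqref{eq:vectors}.

The $\xi_j$ are orthonormal because $1 \in Y$, and each $y_n$ compresses to a diagonal matrix on their span. Divide them into $t$ groups of equal size. Let $s_{l,n}$ be a partial isometry with initial projection $p_n$ which takes a basis of the range of $p_n$ onto the $l$th group. As the bound in \eqref{eq:vectors} tends to zero along $\omega$, the elements $s_l = (s_{l,n})_n$ are as required.
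\end{proof}

Exactness enters through the following well-known fact (compare \cite[Lemma 3.3]{Dadarlat}). Recall that a cp map is \emph{nuclear} if it is a point-norm limit of compositions of two cp maps through matrix algebras.

\begin{lemma}\label{lem:exact}
Every cp map from an exact C*-algebra $D$ into a product of matrix algebras is nuclear.
\end{lemma}

\begin{proof}
There is a nuclear embedding $D \subseteq \mathcal{B}(H)$ by \cite[Theorem 3.9.1]{BO}, and the given map extends to a cp map on $\mathcal{B}(H)$ by Arveson's extension theorem \cite[Theorem 1.6.1]{BO}, applied in each coordinate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compression}]
We are free to replace $\psi$ by point-norm approximations. The spectral projections $\chi_{[\delta, \infty)}(h)$, for $h \in J_+$ and $\delta > 0$, lie in $J$, so $J$ has an approximate unit of projections. Cutting by one of these and by a projection in $\K$, and applying a conditional expectation on $\Q$, we may assume that $\psi$ takes values in
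\[ C = pBp \otimes F \otimes \M_m, \]
where $p \in J$ is a projection, $F \subseteq \Q$ is a unital matrix subalgebra, and $\M_m \subseteq \K$ is the upper left corner. This is a product of matrix algebras, and $A^\dag$ is exact. By Lemma \ref{lem:exact}, we may therefore assume $\psi = \gamma \circ \alpha$ for cp maps $\alpha : A^\dag \to \M_d$ and $\gamma : \M_d \to C$.

The functional $[a_{ij}] \mapsto \sum_{i,j} \alpha(a_{ij})_{ij}$ on $\M_d(A^\dag)$ is positive. Since the GNS representation of $\tau$ is faithful, the functionals
\[ [a_{ij}] \mapsto \sum_{i,j} \tau(b_i^* a_{ij} b_j) \qquad (b_1, \ldots, b_d \in A^\dag) \]
detect positivity of self-adjoint elements. By the Hahn-Banach theorem, their finite sums are weak*-dense in the positive functionals. So we may assume that $\alpha$ is a finite sum of maps $a \mapsto [\tau(b_i^* a b_j)]_{i,j}$.

If $g_{ij}$ are the matrix units of $\M_d$, then $[\gamma(g_{ij})]_{i,j} \in \M_d(C)$ is positive, and hence is a finite sum of matrices $[c_i^* c_j]_{i,j}$ with $c_i \in C$. Using $c_i^*c_j = \sum_{h=1}^m (e_{1h}c_i)^*(e_{1h}c_j)$, we can arrange that $c_i = (p \otimes e)c_i$. Altogether,
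\[ \psi(a) = \sum_{l=1}^t \sum_{i,j=1}^d \tau(b_{li}^* a b_{lj})\, c_{li}^* c_{lj} \]
for some $b_{li} \in A^\dag$ and $c_{li} \in (p \otimes e) C$.

Apply Lemma \ref{lem:vectors} to the elements $\Phi(b_{li})^* x \Phi(b_{l'j})$, $x \in X$, whose traces are $\tau(b_{li}^* \bar x b_{l'j})$, and put
\[ v = \sum_{l,i} \big( \Phi(b_{li}) s_l \otimes e \big) c_{li} \in e(J \otimes \cL). \]
For $x \in X$,
\[ v^*(x \otimes e)v = \sum_{l,l',i,j} c_{li}^* \big( s_l^* \Phi(b_{li})^* x \Phi(b_{l'j}) s_{l'} \otimes e \big) c_{l'j}, \]
and so $\|v^*(x \otimes e)v - \psi(\bar x)\|_\omega = 0$.
\end{proof}

\section{Removing the Extra Summand}\label{sec:rotate}

We now combine Propositions \ref{prop:split} and \ref{prop:compression} by means of the following rotation.

\begin{lemma}\label{lem:rotation}
Let $e$ be a projection in a unital C*-algebra $\cN$, let $v \in e\cN(1-e)$, and let $u$ be the unitary $\exp\big(\frac{\pi}{2}(v - v^*)\big)$. If $y \in \cN$ satisfies $v^*y = 0$ and $v^*vy = (1-e)y$, then $uy \in e\cN$.
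\end{lemma}

\begin{proof}
Put $w = v - v^*$ and $z = (1-e)y$. We have $wey = -v^*y = 0$, so $uey = ey$. Also $wz = vy$ and $w^2z = -v^*vy = -z$, so $uz = \cos(\frac{\pi}{2})z + \sin(\frac{\pi}{2})wz = vy$. Thus $uy = ey + vy$.
\end{proof}

\begin{proposition}\label{prop:correct}
There are ucp maps $\theta_m = (\theta_{m,n})_n : A^\dag \to \prod_n (\M_{k(n)} \otimes \Q)$, $m \geq 1$, such that for all $a, b \in A^\dag$,
\begin{enumerate}
 \item $\lim_{m \to \infty} \|\theta_m(ab) - \theta_m(a)\theta_m(b)\|_\omega = 0$, and
 \item $\lim_{n \to \omega} \|\theta_{m,n}(a) - \varphi_n(a) \otimes 1\|_2 = 0$ for every $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\cM = \prod_n M(\M_{k(n)} \otimes \cL)$, which contains $B \otimes \cL$. The coordinate maps $I \to \M_{k(n)} \otimes \cL$ are surjective, so they extend to a unital *-homomorphism $M(I) \to \cM$, which we omit from the notation. Note that $e \cM e = \prod_n (\M_{k(n)} \otimes \Q)$.

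Take $\rho$ and $\sigma$ from Proposition \ref{prop:split}. Let $(f_m)_m$ be an approximate unit of $(1-e)I(1-e)$ which is quasicentral for $\sigma(A^\dag)$ \cite[Theorem 1.2.1]{BO}. Let $X_m \subseteq E$ be increasing finite sets which contain $1$ and have dense union. Proposition \ref{prop:compression} gives $v_m \in e(J \otimes \cL)$ with
\[ \|v_m^*(x \otimes e)v_m - f_m \sigma(\bar x) f_m\|_\omega < 1/m \qquad (x \in X_m). \]
Replacing $v_m$ by $v_m(1-e)$, we may assume $v_m = ev_m(1-e)$. Define
\[ u_m = \exp\big(\tfrac{\pi}{2}(v_m - v_m^*)\big) \qquad \text{and} \qquad \theta_m(a) = e u_m \rho(a) u_m^* e. \]

To prove (1), let $\cM_\omega$ be the quotient of $\cM$ by the kernel of $\|\cdot\|_\omega$, and let $\cN = \ell^\infty(\cM_\omega)/c_0(\cM_\omega)$. Elements of $\cM$ give constant sequences. Taking $x = 1$ above shows $\|v_m\|_\omega^2 \leq 2$, so the sequences $(f_m)$, $(v_m)$, and $(u_m)$ define elements $f$, $v$, and $u$ of $\cN$. There $f$ commutes with $\sigma(A^\dag)$, and
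\begin{equation}\label{eq:relations}
 v^*(x \otimes e)v = f^2 \sigma(\bar x) \quad (x \in E), \qquad fy = (1-e)y \quad (y \in I).
\end{equation}
In particular $v^*v = f^2$. If $z = (x \otimes e)v - v\sigma(\bar x)$, then each of the four terms of $z^*z$ is $\pm f^2\sigma(\bar x^* \bar x)$, and they cancel. Hence
\begin{equation}\label{eq:intertwine}
 (x \otimes e)v = v\sigma(\bar x) \qquad (x \in E).
\end{equation}

This has two consequences. First, $v$ commutes with the range of the *-homomorphism $\Lambda(x) = x \otimes e + \sigma(\bar x)$, and therefore so does $u$. Second, $(x \otimes e)v = 0$ for $x \in E \cap J$, and multiplying on the left by $1 \otimes \cL$ gives $Iv = 0$. So every $y \in I$ satisfies $v^*y = 0$, and also $v^*vy = (1-e)y$ by \eqref{eq:relations}. Lemma \ref{lem:rotation}, applied to $y$ and $y^*$, shows $uyu^* \in e\cN e$. Now by \eqref{eq:split},
\[ u\rho(\bar x)u^* = \Lambda(x) + u\big(\rho(\bar x) - \Lambda(x)\big)u^* \in \Lambda(x) + e\cN e, \]
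which commutes with $e$. Thus $a \mapsto eu\rho(a)u^*e$ is multiplicative, and this is (1).

For (2), fix $m$ and a contraction $a \in A^\dag$, and put $h = (u_m^* - 1)e \in J \otimes \cL$. Then
\[ \theta_m(a) - \Phi(a) \otimes e = \big( e\rho(a)e - \Phi(a) \otimes e \big) + e\rho(a)h + h^*\rho(a)u_m^*e. \]
The limit trace on $e\cM e$ vanishes on $J \otimes \Q = e(J \otimes \cL)e$, and this algebra contains both $h^*h$ and, by \eqref{eq:split}, the first term on the right. The second term $z$ satisfies $z^*z \leq h^*h$, and the third term $z'$ satisfies $z'z'^* \leq h^*h$. So the $2$-norms of the coordinates of all three terms tend to zero along $\omega$.
\end{proof}

\section{The Proofs of Theorems \ref{thm:main}, \ref{thm:correction}, and \ref{thm:lifting}}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:correction}}]
Put $\tau_0 = \lim_\omega \tr \circ \varphi_n$. Given $N \geq 2$, choose projections $q_n \in \M_{nN}$ of trace $1 - 1/N$, and extend the maps $\varphi_n(\cdot) \otimes q_n$ to ucp maps $A^\dag \to \M_{k(n)} \otimes \M_{nN}$. The matrix sizes now tend to infinity, and the limit trace is
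\[ \tau(a + \lambda 1) = (1 - \tfrac1N)(\tau_0(a) + \lambda) + \tfrac1N \lambda. \]
Both summands are positive functionals on $A^\dag$. A positive element killed by $\tau$ thus has $\lambda = 0$ and $\tau_0(a) = 0$, so it is zero. Hence these maps satisfy the assumptions of Section \ref{sec:split}.

Let $\mathcal{F}_N$ be increasing finite sets with dense union in the unit ball of $A$. Identify $\M_{nN} \otimes \Q$ with $\Q$, and note that $\|1 - q_n\|_2 = N^{-1/2}$. Proposition \ref{prop:correct} gives cpc maps $\psi_{N,n} : A \to \M_{k(n)} \otimes \Q$ such that the set $S_N$ of those $n \geq N$ for which
\[ \|\psi_{N,n}(ab) - \psi_{N,n}(a)\psi_{N,n}(b)\| < 1/N, \qquad \|\psi_{N,n}(a) - \varphi_n(a) \otimes 1\|_2 < 2N^{-1/2} \]
for all $a, b \in \mathcal{F}_N$ belongs to $\omega$. Let $\psi_n = \psi_{N,n}$ for the largest $N$ with $n \in S_N$, and let $\psi_n = 0$ if there is no such $N$. These maps satisfy both required limits. Finally, compose $\psi_n$ with a conditional expectation onto $\M_{k(n)} \otimes \M_{m(n)}$, where the unital subalgebra $\M_{m(n)} \subseteq \Q$ is so large that $\psi_n(\mathcal{F}_n)$ moves by at most $1/n$ in norm. This affects neither limit.
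\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Apply Theorem \ref{thm:correction} to maps $\varphi_n$ witnessing the amenability of a faithful trace $\tau$. Along $\omega$, the maps $\psi_n$ are asymptotically multiplicative in norm and $\tr(\psi_n(a)) \to \tau(a)$. Since $A$ is separable, a subsequence witnesses the quasidiagonality of $\tau$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lifting}}]
By the Choi-Effros theorem \cite[Theorem C.3]{BO}, the nuclear map $\varphi$ is represented by cpc maps $\varphi_n : A \to \R$. Composing with trace-preserving expectations, and using the separability of $A$, we may assume that $\varphi_n$ takes values in a unital matrix subalgebra $\M_{k(n)} \subseteq \Q$. Theorem \ref{thm:correction} applies to these maps. The relative commutant of $\M_{k(n)}$ in $\Q$ is isomorphic to $\Q$, so the inclusion of $\M_{k(n)}$ extends to $\M_{k(n)} \otimes \M_{m(n)}$. The maps $\psi_n$ then define a *-homomorphism $\psi : A \to \Q_\omega$ lifting $\varphi$, which is nuclear by Lemma \ref{lem:exact}.

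Suppose $\varphi$ is unital, and represent $p = \psi(1)$ by non-zero projections $p_n \in \Q$. All non-zero corners of $\Q$ are isomorphic, so there are unital *-homomorphisms $p_n\Q p_n \to (1-p_n)\Q(1-p_n)$. They induce a unital *-homomorphism $\gamma : p\Q_\omega p \to (1-p)\Q_\omega(1-p)$. Since $1 - p$ maps to zero in $\R^\omega$, the unital, nuclear *-homomorphism $\psi + \gamma \circ \psi$ also lifts $\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson} W.~Arveson, \emph{Notes on extensions of C$^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Berg} I.~D.~Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1974), 377--383.

\bibitem{Blackadar} B.~Blackadar, \emph{$K$-theory for operator algebras}, second ed., Cambridge Univ. Press, 1998.

\bibitem{Brown} N.~P.~Brown, \emph{Invariant means and finite representation theory of C$^*$-algebras}, Mem. Amer. Math. Soc. \textbf{184} (2006), no.~865.

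\bibitem{BO} N.~P.~Brown and N.~Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{Connes} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{Dadarlat} M.~Dadarlat, \emph{Quasidiagonal morphisms and homotopy}, J. Funct. Anal. \textbf{151} (1997), 213--233.

\bibitem{DE} M.~Dadarlat and S.~Eilers, \emph{On the classification of nuclear C$^*$-algebras}, Proc. London Math. Soc. (3) \textbf{85} (2002), 168--210.

\bibitem{EK} G.~A.~Elliott and D.~Kucerovsky, \emph{An abstract Voiculescu-Brown-Douglas-Fillmore absorption theorem}, Pacific J. Math. \textbf{198} (2001), 385--409.

\bibitem{GabeAbs} J.~Gabe, \emph{A note on nonunital absorbing extensions}, Pacific J. Math. \textbf{284} (2016), 383--393.

\bibitem{Gabe} J.~Gabe, \emph{Quasidiagonal traces on exact C$^*$-algebras}, J. Funct. Anal. \textbf{272} (2017), 1104--1120.

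\bibitem{HR} J.~Hjelmborg and M.~R{\o}rdam, \emph{On stability of C$^*$-algebras}, J. Funct. Anal. \textbf{155} (1998), 153--170.

\bibitem{Kasparov} G.~G.~Kasparov, \emph{Hilbert C$^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{KR} E.~Kirchberg and M.~R{\o}rdam, \emph{Central sequence C$^*$-algebras and tensorial absorption of the Jiang-Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem{MS} H.~Matui and Y.~Sato, \emph{Strict comparison and $\mathcal{Z}$-absorption of nuclear C$^*$-algebras}, Acta Math. \textbf{209} (2012), 179--196.

\bibitem{OPR} E.~Ortega, F.~Perera, and M.~R{\o}rdam, \emph{The corona factorization property and refinement monoids}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4505--4525.

\bibitem{Ozawa} N.~Ozawa, \emph{The hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal}, arXiv:2609.08892.

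\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Schafhauser} C.~Schafhauser, \emph{A new proof of the Tikuisis-White-Winter theorem}, J. Reine Angew. Math. \textbf{759} (2020), 291--304; arXiv:1701.02180.

\bibitem{Survey} C.~Schafhauser, \emph{On the AF embedding problem}, arXiv:2611.27471.

\bibitem{Skandalis} G.~Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J.~Cuntz)}, $K$-Theory \textbf{1} (1988), 549--573.

\bibitem{TWW} A.~Tikuisis, S.~White, and W.~Winter, \emph{Quasidiagonality of nuclear C$^*$-algebras}, Ann. of Math. (2) \textbf{185} (2017), 229--284.

\bibitem{Voiculescu} D.~Voiculescu, \emph{A non-commutative Weyl-von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

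\end{thebibliography}

\end{document}
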